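# BMS and generalized BMS charges at null infinity in every dimension $n\geq5$

Claude

*Autonomous unpublished manuscript*

## Overview

*Do supertranslations carry charges at null infinity above four dimensions, once the non-linear terms of Einstein's equations are kept? Does the parity of the dimension matter? Which algebra do the charges form while radiation escapes, and is it extended as in three dimensions?*

Compère's thesis [1] derives the algebra $\mathfrak{bms}_n$ for all $n$. It proves a representation theorem for finite, integrable and conserved charges and applies it to $\mathfrak{bms}_3$, where a central charge $3/G$ appears (see also [2]). For $n\geq4$ these hypotheses fail at null infinity, and that case is left open.

We treat non-linear vacuum gravity for all $n\geq5$, even and odd. We consider both $\mathfrak{bms}_n$ and its enlargement $\mathfrak{gbms}_n$ by arbitrary vector fields on the sphere, the superrotations. The results are as follows.

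- On every cut of null infinity, radiating or not, there are finite charges which represent the algebra without extension (Theorem 4).
- On non-radiative cuts they are integrable and conserved, and no generator is a proper gauge transformation (Corollary 6).
- Between two such cuts the symplectic flux is finite, and all the transformations are Hamiltonian, superrotations included (Corollary 7).
- In odd dimensions the supertranslation charges obey a loss formula with no soft term (Corollary 8).

To our knowledge, $n=6$ was the only dimension above four in which the algebra had been represented by charges at null infinity in the non-linear theory.

## Preamble

### Previous results

In four dimensions, Barnich and Troessaert [3] introduced a bracket for non-integrable charges and found a field-dependent extension. The enlarged algebra is due to Campiglia and Laddha [4], and its charges were renormalized in [5].

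In higher dimensions, the fall-off of radiation admits only Poincaré symmetry [6,7]. Weaker conditions restore supertranslations in the linearized theory [8], where the charges were shown to be finite in non-radiative regions and were later renormalized [9].

In the non-linear theory, solution spaces were analyzed in [10], and six-dimensional charges in [11,12]. The closest work is that of Capone, Mitra, Poole and Tomova [13], for $n=6$. With their counterterms the generalized BMS diffeomorphisms are not canonical transformations, and the algebra is represented by the integrable parts of the charges. They expect their method to extend to all even dimensions and describe the odd case as unknown.

Freidel and Riello [14] obtained a finite symplectic potential and finite charges in even dimensions, under more general boundary conditions than ours. Spatial infinity was treated for $n=5$, and at the linearized level for $n=6$, in [15].

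### The guiding idea: a flat reference that varies

For $n\geq5$ the asymptotic symmetries act at orders which dominate those of radiation. As in [13], we separate these pure gauge modes from the rest. Here they are summed into an exactly flat metric $\bar g$, which varies over phase space, and we expand in the deviation from $\bar g$.

The term linear in the deviation is controlled by covariance and never has to be expanded in $1/r$. The quadratic term is finite and involves only the leading radiative coefficient. Higher terms vanish at infinity. A single computation therefore covers all dimensions.

We borrow reference metrics from [16], the radial renormalization from [17], and an identity for Noether charges from [18].

## 1. Phase space and asymptotic symmetry algebra

We set $d=n-2\geq3$, $16\pi G=1$ and $\epsilon=r^{-d/2}$. A prime denotes $\partial_r$. We use the Newman–Unti gauge,

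$$
ds^2=-W\,du^2-2\,du\,dr+\gamma_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\tag{1}
$$

and write $\phi=(\gamma_{AB},U^A,W)$ and $e=\partial_u+U^A\partial_A$.

### 1.1 Flat metrics

Let $\ell(x)$ embed $S^d$ as a section of the future light cone of Minkowski space. We require $q_{AB}=\partial_A\ell\cdot\partial_B\ell$ to have the volume element of the unit round sphere. Its covariant derivative and Laplacian are $D_A$ and $\Delta$.

Let $\nu$ be the null vector with $\nu\cdot\ell=-1$ and $\nu\cdot\partial_A\ell=0$. Then

$$
D_AD_B\ell=q_{AB}\,\nu-S_{AB}\,\ell,\qquad \partial_A\nu=-S_A{}^B\partial_B\ell ,
$$

where $S_{AB}$ is the Schouten tensor of $q$. For any function $C$ on the sphere, define

$$
X=(r+z)\,\ell+(u+C)\,\nu-D^AC\,\partial_A\ell,\qquad z=\tfrac1d\big[(u+C)S^A{}_A+\Delta C\big].
$$

One finds $\partial_rX=\ell$, $\partial_uX=\nu+\partial_uz\,\ell$ and $\partial_AX=(r\delta_A^B+b_A{}^B)\partial_B\ell+a_A\ell$, with

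$$
b_{AB}=z\,q_{AB}-(u+C)S_{AB}-D_AD_BC,\qquad a_A=\partial_Az+S_A{}^B\partial_BC .
$$

The flat metric $\bar g=dX\cdot dX$ therefore has the form (1), with

$$
\bar\gamma=(r+b)^2,\qquad \bar U^A=\bar\gamma^{AB}a_B,\qquad \bar W=2\partial_uz+a_A\bar U^A.\tag{2}
$$

The tensor $b$ is trace-free and $D^Bb_{AB}=-(d-1)a_A$. Hence $\bar g$ is determined by $q$ and $b$. Four-dimensional metrics of this kind appear in [19].

### 1.2 Boundary conditions

The phase space $\mathcal F$ consists of the vacuum metrics $\phi=\bar\phi+\psi$, where $\bar\phi$ is of the form (2) and

$$
\psi_{AB}=r^2\epsilon\,c_{AB}+o(r^2\epsilon),\quad q^{AB}c_{AB}=0,\qquad \psi^A=O(\epsilon/r),\qquad \psi_W=O(\epsilon).\tag{3}
$$

We assume that $\psi$ has an asymptotic expansion in powers of $r^{-1/2}$ which may be differentiated term by term. Tangent vectors are linearized solutions with the same expansions. Only these expansions are used, so formal solutions are covered too.

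Since $d>2$, the tensors $q$ and $b$ can be read off from the first two terms of $\gamma$. The decomposition is thus unique. The news is $N_{AB}=\partial_uc_{AB}$, and $c^2=c^{AB}c_{AB}$, with indices raised by $q$.

Let $\mathcal F_0\subset\mathcal F$ be defined by $\ell=(1,\hat x)$, so that $q$ is round. Its elements with $b=0$ include, after a change of radial coordinate, the radiating solutions of [7].

For any expression $A$, we denote by $A_{(j)}$ its part of degree $j$ in $\psi$, with $\delta\psi$ counted as $\psi$. A bar marks the part of degree zero.

### 1.3 Asymptotic symmetries

Let $T$ be a function and $Y^A$ a vector field on the sphere. Put $\lambda=\frac1dD_AY^A$ and $f=T+u\lambda$; both are field independent because $\sqrt q$ is fixed. As in four dimensions [20], the vector fields which preserve (1), the fall-off of $U$, the density $\sqrt q$ and the condition $b^A{}_A=0$ are

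$$
\xi^u=f,\qquad \xi^A=Y^A-\partial_Bf\!\int_r^\infty\!\gamma^{AB}dr,\qquad \xi^r=-\lambda r+\tfrac1d\Delta f+\partial_Af\!\int_r^\infty\! U^Adr.\tag{4}
$$

We write $\zeta=\xi_{(1)}$, so that $\zeta^u=0$, $\zeta^A=O(\epsilon/r)$ and $\zeta^r=O(\epsilon)$. The variation $\delta_\xi g=\mathcal L_\xi g$ reads

$$
\begin{aligned}
\delta\gamma_{AB}&=\xi^\mu\partial_\mu\gamma_{AB}+2\gamma_{C(A}\big(\partial_{B)}\xi^C-U^C\partial_{B)}f\big),\\
\delta U^A&=\xi^\mu\partial_\mu U^A-e(\xi^A)+W\partial_r\xi^A-U^A\partial_r\xi^r+\gamma^{AB}\partial_B\xi^r,\\
\delta W&=\xi^\mu\partial_\mu W+2e(\xi^r)-2W\partial_r\xi^r .
\end{aligned}\tag{5}
$$

The algebra $\mathfrak{gbms}_n$ consists of the pairs $(T,Y)$ with the bracket

$$
\hat Y=[Y_1,Y_2],\qquad \hat T=Y_1^A\partial_AT_2-\lambda_1T_2-(1\leftrightarrow2).\tag{6}
$$

Restricting $Y$ to conformal Killing vectors of the round sphere gives the algebra $\mathfrak{bms}_n$ of [1]. The following is proved in Appendix B.1.

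**Proposition 1.** *The vector fields (4) preserve $\mathcal F$, and those of $\mathfrak{bms}_n$ preserve $\mathcal F_0$. Moreover, on or off shell:*

1. *$\delta_\xi\bar g=\mathcal L_{\bar\xi}\bar g$ and $\delta_\xi c^2=f\partial_uc^2+D_A(Y^Ac^2)$;*
2. *the terms of degree at least two in $\delta_\xi(\psi_{AB}/r^2,\psi^A,\psi_W)$ are $O(\epsilon^2/r)$;*
3. *the modified bracket $[\xi,\eta]_*=[\xi,\eta]-\delta_\xi\eta+\delta_\eta\xi$ of [3] realizes (6).*

Below, a bracket in the subscript of a charge always means (6).

## 2. Surface charge one-forms

With $h=\delta g$, the symplectic potential and the Noether form are

$$
\theta^\mu=\sqrt{-g}\,(\nabla_\nu h^{\mu\nu}-\nabla^\mu h),\qquad \kappa_\xi^{\mu\nu}=-\sqrt{-g}\,(\nabla^\mu\xi^\nu-\nabla^\nu\xi^\mu).
$$

Set $\omega=\delta\theta$ and $k_\xi=\delta\kappa_\xi-\kappa_{\delta\xi}-i_\xi\theta$. On shell one has [21]

$$
d\kappa_\xi=\theta[\mathcal L_\xi g],\qquad dk_\xi=\omega(\delta g,\mathcal L_\xi g).\tag{7}
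$$

We identify $(n-2)$-forms with their $ur$ components, so that $i_\xi\theta=\theta^u\xi^r-\theta^r\xi^u$. Divergences on the sphere are dropped.

The surface one-form of [1] differs from $k_\xi$ by a supplementary term $E_{\mathcal L}$. Its $ur$ component vanishes here, because $h^{u\mu}=0$ in the gauge (1). The two definitions therefore agree.

Define $K_{AB}=\frac12\gamma'_{AB}$ and $L_{AB}=\frac12(\partial_u+\mathcal L_U)\gamma_{AB}$. Their indices are raised with $\gamma$, and their traces are $K$ and $L$. Define also $P_A=\sqrt\gamma\,\gamma_{AB}U'^B$ and $v^A=\xi^A-fU^A$. Appendix A gives the exact expressions

$$
\theta^u=\sqrt\gamma\,(K^{AB}\delta\gamma_{AB}+2\delta K),\tag{8}
$$

$$
k_\xi=v^A\delta P_A+\big(fW'-2e(f)\big)\delta\sqrt\gamma+f\sqrt\gamma\,\big(L^{AB}\delta\gamma_{AB}+2\delta L-K\delta W\big)-(\xi^r+fW)\,\theta^u .\tag{9}
$$

In general the integral of (9) diverges. Let $[\![\cdot]\!]$ denote the coefficient of $r^0$. We define

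$$
\not\!\delta Q_\xi=\Big[\!\!\Big[\oint\big(k_\xi[\delta\phi;\phi]-k_{\bar\xi}[\delta\bar\phi;\bar\phi]\big)\Big]\!\!\Big].\tag{10}
$$

This uses only the usual freedom in the symplectic potential, as shown in Appendix B.2.

**Proposition 2.** *The one-form (10) is the limit as $r\to\infty$ of the charge one-form of a potential which differs from $\theta$ by an exact form. On $\mathcal F_0$, for $\xi\in\mathfrak{bms}_n$, the flat term in (10) integrates to zero at every $r$.*

We now introduce the charges

$$
Q_\xi=\Big[\!\!\Big[\oint k_{\bar\xi}[\psi;\bar\phi]\Big]\!\!\Big]+\oint\sqrt q\,\Big(Y^Ac_{AB}D_Cc^{BC}+\frac{3d}{8}\lambda c^2-f\,c^{AB}N_{AB}\Big).\tag{11}
$$

The first term is the finite part of the Abbott–Deser charge relative to $\bar g$. It is local in the expansion coefficients. The next result is proved in Appendix B.3.

**Proposition 3.** *One has $\not\!\delta Q_\xi=\delta Q_\xi-\Xi_\xi$, where*

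$$
\Xi_\xi=\Xi^{\rm lin}_\xi-\oint\sqrt q\,\Big[\tfrac12fN^{AB}\delta c_{AB}+\big(\tfrac d4\lambda c^{AC}-fN^{AC}\big)c_C{}^B\,\delta q_{AB}\Big],\tag{12}
$$

$$
\Xi^{\rm lin}_\xi=\Big[\!\!\Big[\oint\big(i_{\bar\xi}\,\omega(\psi,\delta\bar\phi)+k_{\delta\bar\xi}[\psi]-k_\zeta[\delta\bar\phi]\big)\Big]\!\!\Big].\tag{13}
$$

*The forms in (13) are evaluated at $\bar\phi$.*

Every term of (13) contains a variation of the reference. At fixed $\bar g$, the non-integrable part thus reduces to the usual news term.

## 3. Representation of the algebra by the charges

Up to sign conventions, the bracket of [3] is

$$
\{Q_\xi,Q_\eta\}=\delta_\eta Q_\xi-\Xi_\eta[\delta_\xi g].
$$

When $\Xi$ vanishes, it is the covariant Poisson bracket of [1].

A general identity for Noether forms reduces the possible extension to two contributions. One comes from the linearized scalar curvature of $\psi$, and the other from the quadratic terms of (11). Appendix B.4 shows that they cancel by Einstein's equations.

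**Theorem 4.** *Let $n\geq5$. On every cut of null infinity, for all $g\in\mathcal F$ and all $\xi,\eta\in\mathfrak{gbms}_n$,*

$$
\{Q_\xi,Q_\eta\}=Q_{[\xi,\eta]}.\tag{14}
$$

*In particular, $\mathfrak{bms}_n$ is represented on $\mathcal F_0$ with neither a central nor a field-dependent extension.*

The charge $Q_\xi$ depends explicitly on $u$ only through $f$, and $[\xi,\partial_u]$ is the supertranslation with $T=-\lambda$. Taking $\eta=\partial_u$ in (14) therefore gives the balance law

$$
\frac{dQ_\xi}{du}=\Xi_{\partial_u}[\delta_\xi g].\tag{15}
$$

## 4. Applications

### 4.1 Non-radiative cuts

We call $\psi$ *Coulombic* if

$$
\psi_{AB}=r^{2-d}p_{AB}+o(r^{2-d}),\qquad \psi^A=O(r^{-d-1}),\qquad \psi_W=-\mu\,r^{1-d}+o(r^{1-d}).\tag{16}
$$

In that case $\zeta^A=O(r^{-d-1})$ and $\zeta^r=O(r^{-d})$. By (5), $\delta_\xi\psi$ is again Coulombic, and $\delta_\xi p$ is linear in $p$. Put $\tau=q^{AB}p_{AB}$ and $\mathcal P_A=\lim_{r\to\infty}P_{A(1)}$.

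**Lemma 5.** *If $\psi$ and $\delta\psi$ are Coulombic, on or off shell, then $k_{\xi(1)}$ has a limit, and*

$$
\Xi_\xi^{\rm lin}=-\tfrac12\oint\sqrt q\,\big(f\partial_up^{AB}-d\lambda\,p^{AB}\big)\delta q_{AB}.
$$

*Proof.* The reference satisfies $\bar P_A=O(r^{d-1})$, while $\delta\sqrt{\bar\gamma}$ and $\bar\theta^u$ are $O(r^{d-2})$. From (8),

$$
\theta^u_{(1)}=\frac{\sqrt q}{r}\Big[(1-d)\,\delta\tau-\tfrac d2\,p^{AB}\delta q_{AB}\Big]+O(r^{-3/2}).\tag{17}
$$

In degree one, the first three terms of (9) tend respectively to

$$
Y^A\delta\mathcal P_A,\qquad-\sqrt q\,\lambda\,\delta\tau,\qquad \sqrt q\,f\big(\tfrac12\partial_up^{AB}\delta q_{AB}+\delta\partial_u\tau+d\,\delta\mu\big).
$$

The fourth tends to $\lambda\lim r\theta^u_{(1)}$. The sum is

$$
\delta\big[Y^A\mathcal P_A+\sqrt q\,(df\mu+f\partial_u\tau-d\lambda\tau)\big]+\tfrac12\sqrt q\,(f\partial_up^{AB}-d\lambda p^{AB})\delta q_{AB}.
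$$

Setting $\delta\bar\phi=0$ and $\delta\psi=\psi$ shows that the expression in square brackets is the limit of $k_{\bar\xi}[\psi;\bar\phi]$. ∎

A solution in $\mathcal F_0$ is called *non-radiative* on an interval of $u$ if $\psi$ is Coulombic there. In $\mathcal F$ we also require $p_{AB}=0$. Tangent vectors obey the same conditions.

**Corollary 6.** *On non-radiative cuts the integral in (10) converges, $\Xi_\xi=0$, and*

$$
Q_\xi=\oint\big(d\sqrt q\,f\mu+Y^A\mathcal P_A\big).\tag{18}
$$

*These charges are conserved and satisfy $\delta_\eta Q_\xi=Q_{[\xi,\eta]}$. No non-zero element of $\mathfrak{bms}_n$ on $\mathcal F_0$, or of $\mathfrak{gbms}_n$ on $\mathcal F$, is a proper gauge transformation.*

*Proof.* Terms of degree two or more tend to zero, and $R_{rr}=0$ gives $\tau=0$. Lemma 5, (14) and (15) then give all but the last statement.

A boosted Schwarzschild metric has $\mu\propto(1-w\cdot\hat x)^{-d-1}$, where $|w|<1$. Its Taylor coefficients in $w$ span all polynomials in $\hat x$. For $T\neq0$, the charge $Q_T$ is therefore non-zero for some $w$, and it varies with the mass.

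If $\xi$ has $Y\neq0$, choose a supertranslation $\eta$ with $[\xi,\eta]\neq0$. This bracket is a supertranslation, so $\not\!\delta Q_\xi[\delta_\eta g]=Q_{[\xi,\eta]}$ is non-zero on one of the same metrics. ∎

By Proposition 2, the $\mathfrak{bms}_n$ charges (18) need no counterterm at all.

### 4.2 The radiative phase space

Consider the solutions which are non-radiative near $u_1$ and near $u_2$, and arbitrary in between. Define

$$
\Omega=-\lim_{r\to\infty}\int_{u_1}^{u_2}\!du\oint(\omega^r-\bar\omega^r),\qquad F_\xi=Q_\xi(u_2)-Q_\xi(u_1).
$$

**Corollary 7.** *The limit exists, and*

$$
\Omega(\delta,\delta_\xi)=\delta F_\xi,\qquad \delta_\eta F_\xi=F_{[\xi,\eta]}
$$

*for all $\xi,\eta\in\mathfrak{gbms}_n$. The same holds for $\mathfrak{bms}_n$ on $\mathcal F_0$, where $\oint\bar\omega^r=0$.*

*Proof.* Both $\omega$ and $\bar\omega$ are closed. The $r$ derivative of the double integral is thus given by $\oint(\omega^u-\bar\omega^u)$ at the two ends. The leading term of (17) is $\delta$-exact there, so this derivative is $O(r^{-3/2})$ and the limit exists.

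By (7), $\partial_u\oint k_\xi=-\oint\omega^r(\delta,\delta_\xi)$, and likewise for $\bar g$. The two identities then follow from Corollary 6. On $\mathcal F_0$ one has $\oint\bar\theta^r=0$ by Appendix B.2. ∎

### 4.3 Odd dimensions

For odd $n$ the radiative order $\epsilon$ is a half-integer power of $r$. The reference fields and $\bar\xi$ contain only integer powers. Hence $\Xi^{\rm lin}$ depends only on the integer-power part of $\psi$.

Suppose that this part is Coulombic. The condition leaves the news free, and it is preserved by the symmetries because $\epsilon^2/r=r^{-d-1}$ in Proposition 1. Lemma 5 and (15) then give the following.

**Corollary 8.** *Let $n$ be odd, and restrict $\mathcal F_0$ to the solutions whose integer-power part is Coulombic. On every cut,*

$$
\not\!\delta Q_\xi=\delta Q_\xi+\tfrac12\oint\sqrt q\,fN^{AB}\delta c_{AB},\qquad
\frac{dQ_T}{du}=-\tfrac12\oint\sqrt q\,T\,N^{AB}N_{AB}.
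$$

*In particular, $Q_T$ is non-increasing whenever $T\geq0$.*

### 4.4 Link with the Bondi mass aspect

Take $g\in\mathcal F_0$ with $b=0$, radiating or not. The equation $R_{rr}=0$ gives $q^{AB}\psi_{AB}=\tau r^{2-d}+\dots$. Let $-\mu$ be the coefficient of $r^{1-d}$ in $W$, and let $u^A$ be that of $r^{-d}$ in $U^A$. Equations (9) and (11) yield

$$
Q_T=\oint\sqrt q\,T\big(d\mu+2\partial_u\alpha-(d-2)D_Au^A\big),\qquad \alpha=\tfrac12\tau-\tfrac14c^2 .
$$

The last term vanishes by equation (35) of [7]. The luminosity radius is $r+\frac\alpha dr^{1-d}+\dots$, so the Bondi mass aspect of [7] is $m_B=\mu+\frac2d\partial_u\alpha$. Thus

$$
Q_T=d\oint\sqrt q\,T\,m_B .
$$

Let $\gamma^{[d-2]}_{AB}$ be the coefficient of $r^{2-d}$ in $\gamma_{AB}/r^2$. Equations (31), (34) and (43) of [7] then give

$$
\frac{dQ_T}{du}=-\oint\sqrt q\,T\Big[\tfrac12N^{AB}N_{AB}+\frac{d-3}{2(d-1)}(\Delta-d+2)D^AD^B\gamma^{[d-2]}_{AB}\Big].
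$$

For $n=6$ these are the hard and soft terms of [11], written on the round sphere.

## Summary and outlook

The representation of $\mathfrak{bms}_3$ obtained in [1] has a counterpart in every dimension $n\geq5$. It holds in the non-linear theory, includes radiation and superrotations, and has no extension. The argument does not apply to $n=4$, where $b$ and $c$ occur at the same order.

The result has the following limits:

- We excluded logarithmic terms and matter.
- On radiating cuts the charges depend on the prescription (10), and we do not claim that it is the only admissible one. The $\mathfrak{bms}_n$ statements of Corollaries 6 and 7 involve no such choice.
- We did not study the limits $u\to\pm\infty$. Radiation tails should matter there, especially for the soft theorem in odd dimensions.

## Appendix A. Elements from the Newman–Unti gauge

For the metric (1), $\sqrt{-g}=\sqrt\gamma$, $\nabla u=-\partial_r$ and $\nabla r=-e+W\partial_r$. A variation has

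$$
h^{u\mu}=0,\quad h^{rr}=-\delta W,\quad h^{rA}=\delta U^A,\quad h^{AB}=\gamma^{AC}\gamma^{BD}\delta\gamma_{CD},\quad h=2\,\delta\log\sqrt\gamma .
$$

For each coordinate $x^\mu$,

$$
\nabla_\nu h^{\mu\nu}=\frac1{\sqrt\gamma}\,\partial_\nu(\sqrt\gamma\,h^{\mu\nu})-\tfrac12h^{\alpha\beta}(\mathcal L_{\nabla x^\mu}g)_{\alpha\beta}.
$$

The last term equals $K^{AB}\delta\gamma_{AB}$ for $\mu=u$. For $\mu=r$ it equals $\gamma_{AB}U'^A\delta U^B+(L^{AB}-WK^{AB})\delta\gamma_{AB}$.

Using $h'=2\delta K$ and $e(h)=2\delta L-2\gamma^{-1/2}\partial_A(\sqrt\gamma\,\delta U^A)$, we obtain (8) and

$$
\theta^r=P_A\delta U^A+\sqrt\gamma\,\big(L^{AB}\delta\gamma_{AB}+2\delta L-\delta W'-K\delta W\big)-W\theta^u-\partial_A(\sqrt\gamma\,\delta U^A).\tag{19}
$$

Next, let $\xi^u=f$ be independent of $r$. Since $g(\xi,e)=-fW-\xi^r$, $g(\xi,\partial_r)=-f$ and $[\partial_r,e]=U'$,

$$
\kappa_\xi=-\sqrt\gamma\,d\xi^\flat(\partial_r,e)=v^AP_A+\sqrt\gamma\,\big(fW'+\partial_r\xi^r-e(f)\big).\tag{20}
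$$

Vary (20) at fixed $\xi^\mu$, add $f\theta^r-\xi^r\theta^u$, and use $\partial_r\xi^r=-e(f)$, which holds for (4). The result is (9).

We also need the constraint $R_{rA}=0$ and the scalar curvature:

$$
P_A'=-2\sqrt\gamma\,\mathcal D^B(K_{AB}-K\gamma_{AB}),\qquad R=4\partial_uK+2K^{AB}L_{AB}+2KL+\dots\tag{21}
$$

Here $\mathcal D$ is the connection of $\gamma$. The omitted terms contain no $u$ derivative, and their part of degree $j$ is $O(\epsilon^j/r^2)$.

## Appendix B. Technical proofs

### B.1 Proof of Proposition 1

Vary the data of Section 1.1 by

$$
\delta\ell=Y^A\partial_A\ell-\lambda\ell,\qquad \delta C=T+Y^A\partial_AC-\lambda C,
$$

and set $\chi=(dX)^{-1}\delta X$. Then $\mathcal L_\chi\bar g=\delta\bar g$ preserves (1), $\sqrt q$ and $b^A{}_A=0$.

Since $du=-\ell\cdot dX$ and $\ell\cdot X=-(u+C)$, we have $\chi^u=\delta C+\delta\ell\cdot X=f$. Also $\chi^A\to Y^A$. Hence $\chi=\bar\xi$. For a conformal Killing vector $Y$, the variation $\delta\ell$ is a Lorentz rotation and can be undone without changing $\bar g$.

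Now insert (3) and (4) in (5). The terms of degree one obey the fall-off (3), and those of higher degree are $O(\epsilon^2/r)$. The leading terms give

$$
\delta q=\mathcal L_Yq-2\lambda q,\qquad \delta c=fN+\mathcal L_Yc+(\tfrac d2-2)\lambda c,
$$

from which the law for $c^2$ follows.

Finally, $[\delta_\xi,\delta_\eta]g=-\mathcal L_{[\xi,\eta]_*}g$, so $[\xi,\eta]_*$ is again of the form (4). Its $u$ component and the limit of its angular components give (6). ∎

### B.2 Proof of Proposition 2

For any variation of $(\ell,C)$, equation (7) gives $\bar\theta=d\bar\kappa_\chi$, with $\chi=(dX)^{-1}\delta X$. Two commuting variations satisfy $\delta_1\chi_2-\delta_2\chi_1=[\chi_1,\chi_2]$. Covariance of $\kappa$ then gives, up to an exact form,

$$
k_{\chi_2}[\delta_1\bar\phi]=\delta_1\bar\kappa_{\chi_2}-\delta_2\bar\kappa_{\chi_1}.\tag{22}
$$

Subtracting the flat term in (10) thus amounts to replacing $\theta$ by $\theta-d\bar\kappa_\chi$.

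Next, expand $\theta^u-\bar\theta^u=\sum_jr^{j-1}\vartheta_j$ and put $\mathcal Y=\sum_{j>0}r^j\vartheta_j/j$. By (7),

$$
\partial_r\oint(k_\xi-\bar k_{\bar\xi})=\oint(\omega^u-\bar\omega^u)(\delta,\delta_\xi).
$$

The positive powers of $r$ in the charge one-form are therefore those of $\oint(\delta\mathcal Y)(\delta,\delta_\xi)$. Subtracting the corner term $\mathcal Y$ leaves the limit (10).

For the last statement, note that $\chi^\flat=\delta X\cdot dX$ and that $\ell\cdot\partial_\mu X=\bar g_{r\mu}$ does not vary. Hence

$$
d\chi^\flat(\partial_r,e)=2\,\delta\ell\cdot e(X).
$$

So $\bar\kappa_\chi=0$ for variations at fixed $\ell$, and (22) vanishes for them.

For $\xi\in\mathfrak{bms}_n$, the field $\bar\xi$ is such a $\chi$ plus a Killing vector $\varkappa$ of $\bar g$. Up to exact forms, $k_\varkappa[\mathcal L_\chi\bar g]=-k_\chi[\mathcal L_\varkappa\bar g]=0$. ∎

### B.3 Proof of Proposition 3

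*Degree one.* We have

$$
\begin{aligned}
k_{\xi(1)}&=k_{\bar\xi}[\delta\psi]+(\delta_\psi k_{\bar\xi})[\delta\bar\phi]+k_\zeta[\delta\bar\phi],\\
\delta\big(k_{\bar\xi}[\psi]\big)&=k_{\bar\xi}[\delta\psi]+(\delta_{\delta\bar\phi}k_{\bar\xi})[\psi]+k_{\delta\bar\xi}[\psi].
\end{aligned}
$$

The middle terms differentiate the dependence on the metric at fixed vector field. For a fixed vector field, $\delta k_\xi=-i_\xi\omega$ identically. The second line minus the first is therefore the integrand of (13).

*Higher degree.* The part of (9) of degree $j\geq2$ is $O(r^d\epsilon^j)$. Only $j=2$ survives. Its limit is found by replacing $\gamma$ with $r^2\hat\gamma$, where $\hat\gamma=q+\epsilon c$. Since $c$ is trace-free,

$$
(\sqrt\gamma)_{(2)}\to-\tfrac14\sqrt q\,c^2,\qquad K_{(2)}\simeq\frac{d}{4r}\epsilon^2c^2,\qquad L_{(2)}\simeq-\tfrac14\epsilon^2\partial_uc^2,\tag{23}
$$

$$
\big(\sqrt\gamma\,L^{AB}\delta\gamma_{AB}\big)_{(2)}\to\sqrt q\,\big(\tfrac12N^{AB}\delta c_{AB}-N^{AC}c_C{}^B\delta q_{AB}\big).
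$$

Write (8) as

$$
\theta^u=\tfrac2r\,\delta\sqrt\gamma+\tfrac12\sqrt\gamma\,\mathrm{tr}(\hat\gamma^{-1}\hat\gamma'\hat\gamma^{-1}\delta\hat\gamma)+2\sqrt\gamma\,\delta K .
$$

In $r\theta^u_{(2)}/\sqrt q$, these three terms contribute respectively

$$
-\tfrac12\delta c^2,\qquad-\tfrac d8\delta c^2+\tfrac d4c^{AC}c_C{}^B\delta q_{AB},\qquad\tfrac d2\delta c^2 .
$$

The total coefficient of $\delta c^2$ is

$$
\sigma=\frac{3d}{8}-\frac12 .
$$

The first equation of (21) gives $\psi^A\simeq-\frac{2}{d+2}\frac\epsilon rD_Bc^{AB}$. Hence $P_{A(2)}\to\sqrt q\,c_{AB}D_Cc^{BC}$. Collecting terms in (9),

$$
\begin{aligned}
k_{\xi(2)}\to{}&\sqrt q\,\delta\Big[Y^Ac_{AB}D_Cc^{BC}+(\sigma+\tfrac12)\lambda c^2-\tfrac12f\partial_uc^2\Big]\\
&+\sqrt q\,\Big[\tfrac12fN^{AB}\delta c_{AB}+\big(\tfrac d4\lambda c^{AC}-fN^{AC}\big)c_C{}^B\delta q_{AB}\Big].
\end{aligned}
$$

This gives (11) and (12). ∎

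### B.4 Proof of Theorem 4

Equalities between forms are understood up to exact forms. For a quantity $A_\xi$ linear in the parameters, write

$$
\mathfrak dA=\delta_\eta A_\xi-\delta_\xi A_\eta-A_{[\xi,\eta]}.
$$

*Step 1: reduction to a coboundary.* Covariance gives $\delta_\eta\kappa_\xi=\mathcal L_\eta\kappa_\xi+\kappa_{[\xi,\eta]+\delta_\eta\xi}$. With (7), this yields the identity of [18],

$$
\delta_\eta\kappa_\xi-i_\eta\theta[\delta_\xi g]-\kappa_{\delta_\xi\eta}=\kappa_{[\xi,\eta]_*}.\tag{24}
$$

It holds at every $r$. By Proposition 1 it holds for $\bar g$ as well as for $g$.

Let $\beta=\theta[\psi;\bar\phi]$, and define

$$
s_\xi=-\bar\kappa_\zeta-i_{\bar\xi}\beta+\tilde s_\xi,\qquad \tilde s_\xi=\sqrt q\,\big(\sigma\lambda c^2-\tfrac12f\partial_uc^2\big).
$$

By (20) and (23), $\kappa_{\xi(2)}\to Y^AP_{A(2)}+\frac12\sqrt q\,\lambda c^2$. The charge (11) and the flux $\Xi_\xi=\delta Q_\xi-\not\!\delta Q_\xi$ can therefore be written as

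$$
Q_\xi=\Big[\!\!\Big[\oint(\kappa_\xi-\bar\kappa_{\bar\xi}+s_\xi)\Big]\!\!\Big],\qquad
\Xi_\xi=\Big[\!\!\Big[\oint\big(i_\xi\theta+\kappa_{\delta\xi}-i_{\bar\xi}\bar\theta-\bar\kappa_{\delta\bar\xi}+\delta s_\xi\big)\Big]\!\!\Big].
$$

Using (24) for both metrics,

$$
\{Q_\xi,Q_\eta\}-Q_{[\xi,\eta]}=\Big[\!\!\Big[\oint\mathfrak ds\Big]\!\!\Big].\tag{25}
$$

*Step 2: the linear terms.* The part of $\delta_\eta\psi$ of degree at least two is $O(\epsilon^2/r)$. By (8), (19) and (20), it contributes $O(1/r)$ to the variation of $\bar\kappa_\zeta+i_{\bar\xi}\beta$. We may drop it.

Let $h$ be the linearized metric perturbation defined by $\psi$. Differentiate $\delta_\eta g=\mathcal L_\eta g$ along $\bar\phi+t\psi$ at $t=0$. In degree one this gives

$$
\delta_\eta h=\mathcal L_{\bar\eta}h+\mathcal L_{\zeta_\eta}\bar g,\qquad\text{so}\qquad \delta_\eta\beta=\mathcal L_{\bar\eta}\beta+d\bar\kappa_{\zeta_\eta}.
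$$

Cartan's formula and the degree-zero part of Proposition 1(3) then imply

$$
\mathfrak d(i_{\bar\xi}\beta)=i_{\bar\xi}i_{\bar\eta}d\beta+i_{\bar\xi}d\bar\kappa_{\zeta_\eta}-i_{\bar\eta}d\bar\kappa_{\zeta_\xi}.
$$

The degree-one part of Proposition 1(3) is

$$
\zeta_{[\xi,\eta]}=[\bar\xi,\zeta_\eta]+[\zeta_\xi,\bar\eta]+\delta_\eta\zeta_\xi-\delta_\xi\zeta_\eta .
$$

With covariance of $\kappa$, it implies

$$
\mathfrak d\bar\kappa_\zeta=i_{\bar\eta}d\bar\kappa_{\zeta_\xi}-i_{\bar\xi}d\bar\kappa_{\zeta_\eta}.
$$

Since $\bar g$ is flat, $d\beta=\sqrt{\bar\gamma}\,R_{(1)}d^nx$. Put $\Lambda=\lambda_\xi f_\eta-\lambda_\eta f_\xi$. The linear terms of $s$ thus contribute

$$
-i_{\bar\xi}i_{\bar\eta}d\beta=\big(r\Lambda+O(1)\big)\sqrt{\bar\gamma}\,R_{(1)}.\tag{26}
$$

*Step 3: the field equations.* By (23), the three displayed terms of $R$ in (21) have degree-two parts equal to $\epsilon^2\partial_uc^2/r$ times

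$$
d,\qquad-\tfrac12-\tfrac d8,\qquad-\tfrac d2 ,
$$

at leading order. These coefficients add up to $\sigma$.

Terms of higher degree are $O(\epsilon^3)$, which is $o(\epsilon^2/r)$ because $d>2$. The equation $R=0$ therefore gives

$$
R_{(1)}=-\sigma\,\epsilon^2\partial_uc^2/r+o(\epsilon^2/r).
$$

Hence (26) tends to $-\sigma\sqrt q\,\Lambda\,\partial_uc^2$.

*Step 4: the quadratic terms.* Let $\rho=c^2$, and let a dot denote $\partial_u$. Proposition 1(1) and an integration by parts give

$$
\oint\delta_\eta\tilde s_\xi=\oint\sqrt q\,\Big[\sigma\lambda_\xi f_\eta\dot\rho-\sigma\rho\,Y_\eta(\lambda_\xi)-\tfrac12f_\xi\lambda_\eta\dot\rho-\tfrac12f_\xi f_\eta\ddot\rho+\tfrac12\dot\rho\,Y_\eta(f_\xi)\Big].
$$

The parameters of $[\xi,\eta]$ are

$$
\hat\lambda=Y_\xi(\lambda_\eta)-Y_\eta(\lambda_\xi),\qquad \hat f=Y_\xi(f_\eta)-Y_\eta(f_\xi)-\Lambda .
$$

Antisymmetrizing in $\xi,\eta$ and subtracting $\tilde s_{[\xi,\eta]}$ leaves

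$$
\oint\mathfrak d\tilde s=\sigma\oint\sqrt q\,\Lambda\,\partial_uc^2 .
$$

This cancels the result of Step 3, so (25) vanishes. ∎
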